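\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\eubd}{\mathfrak{e}_{\mathrm{ubd}}}
\newcommand{\vubd}{\mathfrak{v}_{\mathrm{ubd}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}_0}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Pset}{\mathcal{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\BS}{\omega^{\omega}}
\newcommand{\KB}{\leq_{\mathrm{KB}}}
\newcommand{\restrict}{\mathord{\upharpoonright}}
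\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Exh}{Exh}
\DeclareMathOperator{\Fin}{Fin}
\title{A largest analytic P-ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We construct a tall analytic P-ideal $\LL$ which is Kat\v{e}tov above every analytic P-ideal and every $F_\sigma$ ideal, and we prove that $\LL$ cannot be diagonalized without adding a dominating real.
Its invariants are computed exactly: $\cov^*(\LL)=\min\{\bb,\ee\}$ and $\non^*(\LL)=\max\{\dd,\vv\}$, where $\ee$ is the evasion number and $\vv$ is its dual.
These turn out to be the least value of $\cov^*$ and the greatest value of $\non^*$ over all tall analytic ideals.
Along the way we show that the least value of $\cov^*$ over the tall $F_\sigma$ ideals is the evasion number for bounded functions.
\end{abstract}
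\maketitle

\section{Introduction}\label{sec:intro}
An \emph{ideal} on a countably infinite set $\Omega$ is a proper subfamily of $\Pset(\Omega)$ that contains the finite sets and is closed under subsets and finite unions.
An ideal is \emph{tall} if each infinite subset of $\Omega$ has an infinite subset in the ideal.
It is a \emph{P-ideal} if for any countably many of its members there is one member that contains each of them modulo a finite set.
Terms like $F_\sigma$ and analytic refer to the Cantor topology on $\Pset(\Omega)$.
The best known tall analytic P-ideal is $\ZZ$, the ideal of subsets of $\omega$ of asymptotic density zero.
The following invariants were studied by Hern\'andez-Hern\'andez and Hru\v{s}\'ak~\cite{HH}.
\begin{Def}\label{def:invariants}
For a tall ideal $\I$ on $\Omega$, put
\begin{align*}
\cov^*(\I)&=\min\{|\F| : \F\subset\I \text{ and } \forall X\in[\Omega]^\omega\,\exists A\in\F\ [A\cap X \text{ is infinite}]\},\\
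\non^*(\I)&=\min\{|\X| : \X\subset[\Omega]^\omega \text{ and } \forall A\in\I\,\exists X\in\X\ [A\cap X \text{ is finite}]\}.
\end{align*}
\end{Def}
Say that an extension $\W$ of the ground model $\V$ \emph{diagonalizes} $\V\cap\I$ if some infinite $X\in\W$ has finite intersection with every member of $\V\cap\I$.
Passing to such extensions is how one increases $\cov^*(\I)$.
A basic problem is to determine which reals have to be added in the process, and how this depends on the complexity of $\I$.

Laflamme~\cite{La} proved that a proper $\BS$-bounding forcing suffices for any $F_\sigma$ ideal.
At the other end is the $F_{\sigma\delta\sigma}$ ideal $\Fin\times\Fin$, which consists of the subsets of $\omega\times\omega$ that have only finitely many infinite columns.
Diagonalizing it, or any ideal Kat\v{e}tov above it, adds a dominating real.
The Borel ideals above $\Fin\times\Fin$ are exactly the Borel Shelah--Stepr\=ans ideals of~\cite{BGHR}.
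The analytic P-ideals lie in between, since they are all $F_{\sigma\delta}$ and none of them is above $\Fin\times\Fin$.
Here attention has centered on $\ZZ$, which is Kat\v{e}tov above every non-pathological analytic P-ideal (Hru\v{s}\'ak~\cite{Hr}).
Raghavan and Shelah~\cite{RS} showed that $\cov^*(\ZZ)\leq\dd$ and that an unbounded real is needed to diagonalize $\ZZ$.
Raghavan~\cite{Ra} then proved $\cov^*(\ZZ)\leq\max\{\bb,\mathfrak{s}(\mathfrak{pr})\}$ and $\min\{\dd,\mathfrak{r}\}\leq\non^*(\ZZ)$, where $\mathfrak{s}(\mathfrak{pr})$ is a variant of the splitting number.
He asked whether $\cov^*(\ZZ)\leq\bb$, whether $\dd\leq\non^*(\ZZ)$, and whether a proper forcing can diagonalize $\ZZ$ and keep all unbounded families unbounded.

We determine how hard the diagonalization of an analytic P-ideal can be.
The answer is that dominating reals may be unavoidable, and that, as measured by $\cov^*$ and $\non^*$, no analytic ideal is harder than the worst analytic P-ideal.
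In the statement, $\KB$ is the Kat\v{e}tov--Blass order, $\ee$ is Blass's evasion number, and $\vv$ is the dual of $\ee$.
\begin{Theorem}\label{thm:main}
There is a tall analytic P-ideal $\LL$ with the following properties.
\begin{enumerate}
\item $\I\KB\LL$ whenever $\I$ is an analytic P-ideal or an $F_\sigma$ ideal.
\item Every extension that diagonalizes $\V\cap\LL$ contains a real that dominates $\V\cap\BS$.
\item $\cov^*(\LL)=\min\{\bb,\ee\}$ and $\non^*(\LL)=\max\{\dd,\vv\}$.
\item $\cov^*(\LL)\leq\cov^*(\I)$ and $\non^*(\I)\leq\non^*(\LL)$ for every tall analytic ideal $\I$.
\end{enumerate}
\end{Theorem}
By (2), Laflamme's theorem fails for $F_{\sigma\delta}$ P-ideals even if ``bounding'' is weakened to ``adding no dominating real'' and properness is dropped.
It also follows that $\Fin\times\Fin$ is not the only Borel obstruction to diagonalizing without dominating reals.
By (3) and (4), the optimal lower bound for $\cov^*$ is the same for analytic P-ideals, for Borel ideals and for analytic ideals, and it equals $\min\{\bb,\ee\}$.
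This cardinal is at least $\mathfrak{p}$ and at least $\add(\NN)$ (see~\cite{Bl94}), the latter being the lower bound for tall analytic P-ideals given in~\cite{HH}.
By a theorem of Brendle and Shelah~\cite{BS}, it is also the least size of a subgroup of $\mathbb{Z}^\omega$ that exhibits the Specker phenomenon.
For $F_\sigma$ ideals the optimal bound is different, and Theorem~\ref{thm:fsigma} identifies it as Brendle's $\eubd$.

Both inequalities proposed in~\cite{Ra} thus hold for the largest analytic P-ideal, and no forcing of the kind asked for there diagonalizes it.
We do not settle those questions for $\ZZ$ itself.
Indeed we show that $\cov^*(\LL)<\cov^*(\ZZ)$ is consistent, so $\ZZ$ does not always realize the least value of $\cov^*$ among the tall analytic P-ideals.

Several ingredients come from earlier work.
The passage between predictors and slaloms used in Section~\ref{sec:evasion} goes back to Blass~\cite{Bl94} and Brendle~\cite{Br}.
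The points on which $\LL$ lives are finite pieces of the slaloms from Bartoszy\'nski's characterization of $\add(\NN)$ (see~\cite{BJ}).
The submeasure of $\LL$ is defined by coverings, like the pathological submeasures of Herer and Christensen~\cite{HC} and of Mazur~\cite{Ma}.
Passing to a convergent subsequence of the diagonalizing set, as we do in Lemma~\ref{lem:dominate}, is also a step in the proofs of~\cite{Ra}.

We close the introduction with notation and with two representation theorems.
The symbol $\subset$ allows equality, and ``almost all'' means all but finitely many.
The invariants $\bb$, $\dd$, $\mathfrak{p}$, $\mathfrak{r}$ and those of the null ideal $\NN$ are as in~\cite{Bl10}.
For ideals $\I$ on $\Gamma$ and $\J$ on $\Omega$, we say that $\J$ is \emph{Kat\v{e}tov above} $\I$ if there is $f:\Omega\to\Gamma$ with $f^{-1}(A)\in\J$ for all $A\in\I$.
We write $\I\KB\J$ if $f$ can be taken finite-to-one.
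In that case $f$ sends infinite sets to infinite sets, and $f[X]\cap A$ is finite if and only if $X\cap f^{-1}(A)$ is finite.
Hence an extension that diagonalizes $\V\cap\J$ diagonalizes $\V\cap\I$, and for tall ideals
\begin{equation}\label{eq:KB}
\I\KB\J\quad\text{implies}\quad \cov^*(\J)\leq\cov^*(\I)\ \text{ and }\ \non^*(\I)\leq\non^*(\J).
\end{equation}
A \emph{submeasure} on a set is a monotone subadditive function $\varphi$ on its subsets with $\varphi(\emptyset)=0$.
We require it to be finite on finite sets.
It is \emph{lower semicontinuous} if $\varphi(A)$ is always the supremum of the values of $\varphi$ on the finite subsets of $A$, and then it is countably subadditive.
Put
\[
\Fin(\varphi)=\{A:\varphi(A)<\infty\},\qquad \Exh(\varphi)=\{A:\inf\{\varphi(A\setminus s): s\text{ finite}\}=0\}.
\]
By Mazur~\cite{Ma}, every $F_\sigma$ ideal is $\Fin(\varphi)$ for some lower semicontinuous $\varphi$.
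By Solecki~\cite{So}, the analytic P-ideals are precisely the ideals of the form $\Exh(\varphi)$ with $\varphi$ lower semicontinuous, and these are $F_{\sigma\delta}$.

\section{Some variants of the evasion number}\label{sec:evasion}
This section shows that diagonalizing $F_\sigma$ ideals amounts to predicting bounded functions.
A \emph{bound} is a function $b\in\BS$ with $b(n)\geq2$ for all $n$, and $\prod b$ denotes $\{g\in\BS:\forall n\ [g(n)<b(n)]\}$.
\begin{Def}[\cite{Bl94,Br}]\label{def:evasion}
A \emph{predictor} is a sequence $\pi=\langle\pi_n:n\in D\rangle$, where $D\in[\omega]^\omega$ and $\pi_n:\omega^n\to\omega$.
It \emph{predicts} $g\in\BS$ if $g(n)=\pi_n(g\restrict n)$ for almost all $n\in D$.
The cardinal $\ee$ is the least size of a subset of $\BS$ whose members are not all predicted by one predictor.
The cardinal $\vv$ is the least size of a set of predictors such that each $g\in\BS$ is predicted by one of them.
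Replacing $\BS$ with $\prod b$ in these two definitions gives $\ee_b$ and $\vv_b$.
Finally,
\[
\eubd=\min\{\ee_b: b\text{ is a bound}\},\qquad \vubd=\sup\{\vv_b: b\text{ is a bound}\}.
\]
\end{Def}
Clearly $\ee\leq\eubd$ and $\vubd\leq\vv$.
The next lemma is essentially in~\cite{Br}, and we include its short proof.
\begin{Lemma}\label{lem:ubd}
$\min\{\bb,\ee\}=\min\{\bb,\eubd\}$ and $\max\{\dd,\vv\}=\max\{\dd,\vubd\}$.
\end{Lemma}
\begin{proof}
Let $b$ be a bound.
For a finite or infinite sequence $g$ of natural numbers, let $g^b(n)=\min\{g(n),b(n)-1\}$.
For a predictor $\pi$, let $\pi^b$ be the predictor with the same domain given by $\pi^b_n(\sigma)=\pi_n(\sigma^b)$.
If $g(n)<b(n)$ for almost all $n$ and $\pi$ predicts $g^b$, then $\pi^b$ predicts $g$.

Suppose $F\subset\BS$ has size less than $\min\{\bb,\eubd\}$.
Choose a bound $b$ that eventually exceeds each member of $F$, and then a predictor $\pi$ that predicts $g^b$ for all $g\in F$.
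Then $\pi^b$ predicts every member of $F$.
Hence $\min\{\bb,\eubd\}\leq\ee$.

Dually, take $\dd$ many bounds such that each $g\in\BS$ is eventually exceeded by one of them.
For each of these bounds $b$, take $\vv_b$ many predictors $\pi$ that together predict all of $\prod b$.
The resulting predictors $\pi^b$ show that $\vv\leq\max\{\dd,\vubd\}$.
\end{proof}
\begin{Lemma}\label{lem:predict}
Let $\I$ be an $F_\sigma$ ideal on $\omega$.
There are a bound $b$, a function $g_A\in\prod b$ for each $A\in\I$, and an infinite set $X_\pi$ for each predictor $\pi$, such that $X_\pi\cap A$ is finite whenever $\pi$ predicts $g_A$.
\end{Lemma}
\begin{proof}
Write $\I=\Fin(\varphi)$.
Then $\varphi(\omega\setminus n)=\infty$ for all $n$.
So we can recursively choose finite sets $s_n\subset\omega\setminus n$ such that, with $b(n)=2^{|s_n|}$,
\[
\varphi(s_n)>n\cdot\prod_{m<n}b(m).
\]
Each $s_n$ is non-empty, so $b$ is a bound.
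Enumerate $\Pset(s_n)$ as $\langle a_{n,i}:i<b(n)\rangle$, and let $g_A(n)$ be the $i$ with $a_{n,i}=A\cap s_n$.

Let $\pi=\langle\pi_n:n\in D\rangle$ be a predictor and let $n\in D$.
Consider the indices $i<b(n)$ such that $\varphi(a_{n,i})\leq n$ and $i=\pi_n(g\restrict n)$ for some $g\in\prod b$.
There are at most $\prod_{m<n}b(m)$ of them.
So the union $u_n$ of the corresponding sets $a_{n,i}$ satisfies $\varphi(u_n)<\varphi(s_n)$.
Pick $x_n\in s_n\setminus u_n$ and put $X_\pi=\{x_n:n\in D\}$.
This set is infinite because $x_n\geq n$.

Suppose $\pi$ predicts $g_A$.
For almost all $n\in D$ we have $g_A(n)=\pi_n(g_A\restrict n)$ and $\varphi(A\cap s_n)\leq\varphi(A)\leq n$.
For such $n$, the set $A\cap s_n$ is contained in $u_n$, and so $x_n\notin A$.
\end{proof}
\begin{Lemma}\label{lem:Eb}
For each bound $b$ there is a tall $F_\sigma$ ideal $\EE_b$ such that $\cov^*(\EE_b)\leq\ee_b$ and $\vv_b\leq\non^*(\EE_b)$.
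\end{Lemma}
\begin{proof}
Divide $\omega$ into consecutive intervals $J_k$ with $|J_k|=k+1$.
Let $\Gamma$ be the set of pairs $\langle k,S\rangle$ such that $S\subset\prod_{n\in J_k}b(n)$ and $1\leq|S|\leq k+1$.
For $g\in\prod b$, put
\[
B_g=\{\langle k,S\rangle\in\Gamma: g\restrict J_k\notin S\}.
\]
Given $g_1,\dotsc,g_r$ and $k\geq r$, the pair $\langle k,\{g_1\restrict J_k,\dotsc,g_r\restrict J_k\}\rangle$ lies in no $B_{g_j}$.
So the sets $B_g$ and the finite sets generate an ideal $\EE_b$.
It is $F_\sigma$, since $\prod b$ is compact and $g\mapsto B_g$ is continuous.

Let $X\subset\Gamma$ be infinite.
Only finitely many pairs have a given first coordinate, so there are an infinite $K\subset\omega$ and sets $S_k$ with $\langle k,S_k\rangle\in X$ for all $k\in K$.
As $2^{k+1}>k+1$, some $g\in\prod b$ has $g\restrict J_k\notin S_k$ for all $k\in K$.
Then $X\cap B_g$ is infinite, which shows that $\EE_b$ is tall.

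We now build a predictor $\pi^X$ from the sets $S_k$.
If $S_k$ is listed in lexicographic order, then the first difference of any two of its members is also the first difference of two consecutive members.
So at most $k$ points of $J_k$ occur as first differences.
Choose $n_k\in J_k$ that does not occur.
Then two members of $S_k$ that agree on $J_k\cap n_k$ agree at $n_k$.
Let $\pi^X$ have domain $\{n_k:k\in K\}$.
Put $\pi^X_{n_k}(\sigma)=\tau(n_k)$ if $\tau\in S_k$ agrees with $\sigma$ on $J_k\cap n_k$, and put $\pi^X_{n_k}(\sigma)=0$ if there is no such $\tau$.

If $X\cap B_g$ is finite, then $g\restrict J_k\in S_k$ for almost all $k\in K$, and so $\pi^X$ predicts $g$.
Consequently, if $F\subset\prod b$ witnesses $\ee_b$, then every infinite $X$ has infinite intersection with $B_g$ for some $g\in F$.
Likewise, if $\X$ witnesses $\non^*(\EE_b)$, then each $g\in\prod b$ is predicted by $\pi^X$ for some $X\in\X$.
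\end{proof}
\begin{Theorem}\label{thm:fsigma}
As $\I$ ranges over the tall $F_\sigma$ ideals, the minimum of $\cov^*(\I)$ is $\eubd$ and the supremum of $\non^*(\I)$ is $\vubd$.
\end{Theorem}
\begin{proof}
Lemma~\ref{lem:predict} gives, for each such $\I$, a bound $b$ with $\ee_b\leq\cov^*(\I)$ and $\non^*(\I)\leq\vv_b$.
Lemma~\ref{lem:Eb} gives the reverse inequalities.
\end{proof}
To handle arbitrary analytic ideals, we exhaust them by $F_\sigma$ ideals.
\begin{Theorem}\label{thm:lower}
If $\I$ is a tall analytic ideal on $\omega$, then $\min\{\bb,\ee\}\leq\cov^*(\I)$ and $\non^*(\I)\leq\max\{\dd,\vv\}$.
\end{Theorem}
\begin{proof}
Fix a continuous surjection $\Phi:\BS\to\I$.
For $d\in\BS$, let $\I_d\subset\I$ be the ideal generated by the finite sets and the sets $\Phi(x)$ with $x\leq^*d$.
The generators form a $\sigma$-compact family.
Finite unions and subsets preserve $\sigma$-compactness, so $\I_d$ is an $F_\sigma$ ideal.

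Let $\F\subset\I$ have size less than $\min\{\bb,\ee\}$.
Since $|\F|<\bb$, there is $d$ with $\F\subset\I_d$.
Apply Lemma~\ref{lem:predict} to $\I_d$.
Since $|\F|<\ee$, one predictor $\pi$ predicts $g_A$ for all $A\in\F$.
Then $X_\pi$ has finite intersection with each member of $\F$.

For the dual inequality, note that $\I$ is the union of the ideals $\I_d$ as $d$ ranges over a dominating family.
By Lemma~\ref{lem:predict}, for each $d$ there is a family of at most $\vv$ infinite sets such that each member of $\I_d$ has finite intersection with one of them.
The union of $\dd$ many such families shows that $\non^*(\I)\leq\max\{\dd,\vv\}$.
\end{proof}

\section{The ideal $\LL$}\label{sec:ideal}
The \emph{weight} of a finite set $t\subset\omega\times\omega$ is
\[
\|t\|=\sum_{\langle k,i\rangle\in t}2^{-k}.
\]
If $\|t\|\leq1$, then the column $\{i:\langle k,i\rangle\in t\}$ has at most $2^k$ elements for each $k$.
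\begin{Def}\label{def:L}
For $n\geq2$, let $\Omega_n=\{\langle n,t\rangle: t\subset n\times n\text{ and }\|t\|\leq1\}$, and let $\Omega=\bigcup_{n\geq2}\Omega_n$.
For $A\subset\Omega$, define
\[
\varphi_n(A)=\min\{\|F\| : F\subset n\times n \text{ and there is no } t\supset F \text{ with } \langle n,t\rangle\in A\}.
\]
Put $\varphi_{\LL}=\sup_{n\geq2}\varphi_n$ and $\LL=\{A\subset\Omega:\lim_n\varphi_n(A)=0\}$.
\end{Def}
The minimum is taken over a non-empty family, because $\|n\times n\|>1$.
\begin{Lemma}\label{lem:L}
$\varphi_{\LL}$ is a lower semicontinuous submeasure, and $\LL=\Exh(\varphi_{\LL})$ is a tall analytic P-ideal.
\end{Lemma}
\begin{proof}
Each $\varphi_n$ is monotone and vanishes on the sets that miss $\Omega_n$.
If $F$ is as in Definition~\ref{def:L} for $A$ and $F'$ is so for $A'$, then $F\cup F'$ is so for $A\cup A'$.
Hence $\varphi_n$ is a submeasure.
The value $\varphi_n(A)$ depends only on $A\cap\Omega_n$, and the sets $\Omega_n$ are finite and pairwise disjoint.
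It follows that $\varphi_{\LL}$ is a lower semicontinuous submeasure with $\Exh(\varphi_{\LL})=\LL$.

If $F\subset n\times n$ and $\|F\|\leq1$, then $\langle n,F\rangle\in\Omega$.
So $\varphi_n(\Omega)>1$ for every $n$, and $\Omega\notin\LL$.
Thus $\LL$ is an analytic P-ideal.

Finally, if $\langle n,t\rangle\in\Omega$ and $2^k<n$, then there is $i<n$ with $\langle k,i\rangle\notin t$.
Taking $F=\{\langle k,i\rangle\}$ gives $\varphi_n(\{\langle n,t\rangle\})\leq2^{-k}$.
So every set with at most one point in each $\Omega_n$ belongs to $\LL$, and $\LL$ is tall.
\end{proof}
A point $\langle n,t\rangle$ may be read as a list of small sets whose total size is at most $1$.
The next theorem sends it to a point outside all the sets on the list.
\begin{Theorem}\label{thm:top}
The following are equivalent for an ideal $\I$ on $\omega$.
\begin{enumerate}
\item $\I\KB\LL$.
\item $\I$ is contained in an analytic P-ideal.
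\item There are finite sets $s_m\subset\omega\setminus m$ and submeasures $\psi_m$ on $s_m$ such that $\psi_m(s_m)>1$ for all $m$ and $\lim_m\psi_m(A\cap s_m)=0$ for all $A\in\I$.
\end{enumerate}
Every $F_\sigma$ ideal satisfies these conditions.
\end{Theorem}
\begin{proof}
Assume (1), and let $f:\Omega\to\omega$ be a finite-to-one witness.
Then $\psi(A)=\varphi_{\LL}(f^{-1}(A))$ defines a lower semicontinuous submeasure on $\omega$.
Since $f$ is finite-to-one, $\Exh(\psi)=\{A:f^{-1}(A)\in\LL\}$.
This is an analytic P-ideal containing $\I$, so (2) holds.

Assume (2), say $\I\subset\Exh(\psi)$ with $\omega\notin\Exh(\psi)$.
There is $c>0$ such that $\psi(\omega\setminus m)>c$ for all $m$.
Choose finite sets $s_m\subset\omega\setminus m$ with $\psi(s_m)>c$, and let $\psi_m$ be $\psi/c$ restricted to $s_m$.
For $A\in\I$ we have $\psi_m(A\cap s_m)\leq\psi(A\setminus m)/c$, which tends to $0$.
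So (3) holds.

Assume (3).
Enumerate $\Pset(s_m)$ as $\langle a_{m,i}:i<2^{|s_m|}\rangle$.
Let $n_0=2^{|s_0|}$, and for $n\geq n_0$ let $m(n)$ be the largest $m\leq n$ with $2^{|s_m|}\leq n$.
Then $m(n)$ tends to infinity.
Given $\langle n,t\rangle\in\Omega$ with $n\geq n_0$, write $m=m(n)$ and put
\[
u(n,t)=\bigcup\{a_{m,i} : \langle k,i\rangle\in t,\ i<2^{|s_m|},\text{ and }\psi_m(a_{m,i})\leq2^{-k}\}.
\]
By subadditivity, $\psi_m(u(n,t))\leq\|t\|\leq1<\psi_m(s_m)$.
So we may choose $f(n,t)\in s_m\setminus u(n,t)$.
Define $f$ arbitrarily on the finitely many remaining points of $\Omega$.
As $f(n,t)\geq m(n)$ for $n\geq n_0$, the function $f$ is finite-to-one.

Fix $A\in\I$ and $k\in\omega$.
Let $n\geq n_0$ be so large that $k<n$ and $\psi_m(A\cap s_m)\leq2^{-k}$, where $m=m(n)$.
Let $i<2^{|s_m|}\leq n$ be such that $a_{m,i}=A\cap s_m$.
If $\langle n,t\rangle\in\Omega$ and $\langle k,i\rangle\in t$, then $A\cap s_m\subset u(n,t)$, and so $f(n,t)\notin A$.
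Therefore $F=\{\langle k,i\rangle\}$ shows that $\varphi_n(f^{-1}(A))\leq2^{-k}$.
This holds for all large $n$, and $k$ was arbitrary.
Hence $f^{-1}(A)\in\LL$, which proves (1).

For the last assertion, let $\I=\Fin(\psi)$.
Choose finite sets $s_m\subset\omega\setminus m$ with $\psi(s_m)>m+1$, and let $\psi_m$ be $\psi/(m+1)$ restricted to $s_m$.
These witness (3).
\end{proof}

\section{The value of $\cov^*(\LL)$}\label{sec:value}
We first isolate the feature of $\varphi_{\LL}$ that produces dominating reals.
It is a strong failure of Fatou's lemma: there are sequences of uniformly small sets such that every infinite set converging with respect to the sequence is almost contained in almost all of them.
\begin{Def}\label{def:covers}
A lower semicontinuous submeasure $\varphi$ on a countably infinite set \emph{has small covers} if there are numbers $r_k\in\omega$ and sets $O_{k,i}$, for $k,i\in\omega$, such that:
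\begin{enumerate}
\item $\varphi(O_{k,i})\leq2^{-k}$ for all $k$ and $i$;
\item $\bigcup_{i\in v}O_{k,i}$ is cofinite whenever $v\subset\omega$ has $r_k$ elements.
\end{enumerate}
\end{Def}
\begin{Lemma}\label{lem:Lcovers}
$\varphi_{\LL}$ has small covers.
\end{Lemma}
\begin{proof}
Put $r_k=2^k+1$ and
\[
O_{k,i}=\{\langle n,t\rangle\in\Omega : k<n,\ i<n,\text{ and }\langle k,i\rangle\notin t\}.
\]
If $k,i<n$, then $F=\{\langle k,i\rangle\}$ shows that $\varphi_n(O_{k,i})\leq2^{-k}$.
For other $n$ we have $\varphi_n(O_{k,i})=0$.
This gives (1).
Suppose $|v|=r_k$, and let $n$ exceed $k$ and all members of $v$.
For $\langle n,t\rangle\in\Omega_n$, the $k$th column of $t$ has at most $2^k$ elements, so it omits some $i\in v$.
Hence $\Omega_n\subset\bigcup_{i\in v}O_{k,i}$, and (2) follows.
\end{proof}
For the next two results, fix a submeasure $\varphi$ that has small covers, together with witnesses $r_k$ and $O_{k,i}$.
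We identify the underlying set with $\omega$ and assume that $\omega\notin\Exh(\varphi)$.
For $g,h\in\BS$, define
\[
A_{g,h}=\bigcup_{k\in\omega}\{x\in O_{k,g(k)}:x<h(k)\}.
\]
For each $m$, all but finitely many points of $A_{g,h}$ lie in $\bigcup_{k\geq m}O_{k,g(k)}$, a set of submeasure at most $2^{1-m}$.
So $A_{g,h}\in\Exh(\varphi)$.
\begin{Lemma}\label{lem:dominate}
For each infinite $X\subset\omega$ there is $d_X\in\BS$, and for each $g\not\leq^*d_X$ there is $d_{X,g}\in\BS$, such that $X\cap A_{g,h}$ is infinite for every non-decreasing $h\not\leq^*d_{X,g}$.
\end{Lemma}
\begin{proof}
There are only countably many sets $O_{k,i}$.
So we can choose an infinite $X'\subset X$ such that, for all $k$ and $i$, one of $X'\cap O_{k,i}$ and $X'\setminus O_{k,i}$ is finite.
By clause (2) of Definition~\ref{def:covers}, for each $k$ there are fewer than $r_k$ indices $i$ for which $X'\cap O_{k,i}$ is finite.
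Let $d_X(k)$ be an upper bound for these indices.

Suppose $g\not\leq^*d_X$, so that $Y=\{k:g(k)>d_X(k)\}$ is infinite.
For $k\in Y$ the set $X'\cap O_{k,g(k)}$ is infinite.
Let $x_k$ be its least element above $k$.
For $j\in\omega$, put $k(j)=\min(Y\setminus j)$ and $d_{X,g}(j)=x_{k(j)}$.

Now let $h$ be non-decreasing, and consider any $j$ with $h(j)>d_{X,g}(j)$.
Writing $k=k(j)$, we have $h(k)\geq h(j)>x_k$.
Thus $x_k\in X\cap A_{g,h}$, and $x_k>j$.
If there are infinitely many such $j$, then $X\cap A_{g,h}$ is infinite.
\end{proof}
\begin{Theorem}\label{thm:dominate}
Let $\I=\Exh(\varphi)$, where $\varphi$ has small covers.
Then $\I$ is tall, $\cov^*(\I)\leq\bb$, and $\dd\leq\non^*(\I)$.
Moreover, every extension $\W$ that diagonalizes $\V\cap\I$ contains a real that dominates $\V\cap\BS$.
\end{Theorem}
\begin{proof}
Let $B$ be an unbounded family of non-decreasing functions with $|B|=\bb$.
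Given an infinite $X$, choose $g\in B$ with $g\not\leq^*d_X$, and then $h\in B$ with $h\not\leq^*d_{X,g}$.
By Lemma~\ref{lem:dominate}, $X\cap A_{g,h}$ is infinite.
So $\I$ is tall, and $\{A_{g,h}:g,h\in B\}$ shows that $\cov^*(\I)\leq\bb$.

Let $\X$ be a family of fewer than $\dd$ infinite sets.
Choose $g$ such that $g\not\leq^*d_X$ for all $X\in\X$.
Then choose a non-decreasing $h$ such that $h\not\leq^*d_{X,g}$ for all $X\in\X$.
The set $A_{g,h}\in\I$ has infinite intersection with every member of $\X$.
Hence $\dd\leq\non^*(\I)$.

Finally, let $X\in\W$ be infinite and have finite intersection with each member of $\V\cap\I$.
Clause (2) of Definition~\ref{def:covers} remains true in $\W$, so Lemma~\ref{lem:dominate} can be applied there.
If $d_X$ dominates $\V\cap\BS$, we are done.
Otherwise fix $g\in\V\cap\BS$ with $g\not\leq^*d_X$.
For each non-decreasing $h\in\V\cap\BS$ we have $A_{g,h}\in\V\cap\I$, and so $h\leq^*d_{X,g}$.
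Thus $d_{X,g}$ dominates $\V\cap\BS$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:L}, $\LL$ is a tall analytic P-ideal.
Clause (1) is contained in Theorem~\ref{thm:top}.
Clause (2) follows from Lemma~\ref{lem:Lcovers} and Theorem~\ref{thm:dominate}, which also give $\cov^*(\LL)\leq\bb$ and $\dd\leq\non^*(\LL)$.

For every bound $b$ we have $\EE_b\KB\LL$ by Theorem~\ref{thm:top}.
So $\cov^*(\LL)\leq\ee_b$ and $\vv_b\leq\non^*(\LL)$, by~\eqref{eq:KB} and Lemma~\ref{lem:Eb}.
Using Lemma~\ref{lem:ubd}, we obtain
\[
\cov^*(\LL)\leq\min\{\bb,\eubd\}=\min\{\bb,\ee\},\qquad
\non^*(\LL)\geq\max\{\dd,\vubd\}=\max\{\dd,\vv\}.
\]
Theorem~\ref{thm:lower} supplies the opposite inequalities for every tall analytic ideal, $\LL$ included.
This proves (3) and (4).
\end{proof}
Clause (4) has a counterpart for forcing.
An extension that diagonalizes $\V\cap\LL$ diagonalizes all analytic P-ideals and all $F_\sigma$ ideals of $\V$, by clause (1).
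Two such extensions take care of every analytic ideal.
\begin{Cor}\label{cor:twice}
Let $\V_0\subset\V_1\subset\V_2$ be successive forcing extensions such that $\V_{j+1}$ diagonalizes $\V_j\cap\LL$ for $j<2$.
Then $\V_2$ diagonalizes $\V_0\cap\I$ for every analytic ideal $\I$ coded in $\V_0$.
\end{Cor}
\begin{proof}
In $\V_0$, fix a continuous surjection $\Phi:\BS\to\I$.
The assertion that no finitely many values of $\Phi$ have cofinite union is $\mathbf{\Pi}^1_1$, so it holds in $\V_1$.
By Theorem~\ref{thm:main}(2), some $d\in\V_1$ dominates $\V_0\cap\BS$.
Define $\I_d$ in $\V_1$ as in the proof of Theorem~\ref{thm:lower}.
It is an $F_\sigma$ ideal containing $\V_0\cap\I$.
By Theorem~\ref{thm:top}, $\I_d\KB\LL$ holds in $\V_1$, and so $\V_2$ diagonalizes $\V_1\cap\I_d$.
\end{proof}
The dominating reals in Theorem~\ref{thm:main} cannot be explained by a copy of $\Fin\times\Fin$, even locally.
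\begin{Cor}\label{cor:finfin}
There is a Borel ideal that cannot be diagonalized without adding a dominating real, although no restriction of it to a positive set is Kat\v{e}tov above $\Fin\times\Fin$.
\end{Cor}
\begin{proof}
We check that $\LL$ has the second property.
Suppose that $X\subset\Omega$ and that $f:X\to\omega\times\omega$ pulls every member of $\Fin\times\Fin$ back into $\LL$.
Since $\LL$ is a P-ideal, some $A\in\LL$ almost contains $f^{-1}(\{n\}\times\omega)$ for each $n$.
Then all columns of $f[X\setminus A]$ are finite, so $X\setminus A\in\LL$.
Hence $X\in\LL$.
\end{proof}
Our last corollary separates $\LL$ from the density zero ideal.
It uses the inequality $\min\{\bb,\cov(\NN)\}\leq\cov^*(\ZZ)$ of~\cite{HH}.
\begin{Cor}\label{cor:Z}
It is consistent that $\cov^*(\LL)=\aleph_1$ and $\cov^*(\ZZ)=\aleph_2$.
\end{Cor}
\begin{proof}
Add $\aleph_2$ random reals to a model of $\bb=2^{\aleph_0}=\aleph_2$.
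In the extension, $\bb=\cov(\NN)=2^{\aleph_0}=\aleph_2$ and $\non(\NN)=\aleph_1$ (see~\cite{BJ,Bl10}).
So $\cov^*(\ZZ)=\aleph_2$.
The members of $2^\omega$ predicted by a given predictor form a null set, whence $\ee\leq\non(\NN)$.
Thus $\cov^*(\LL)=\min\{\bb,\ee\}=\aleph_1$.
\end{proof}

\section{Questions}\label{sec:questions}
Theorem~\ref{thm:dominate} gives a sufficient condition for dominating reals to be unavoidable, and we do not have a necessary and sufficient one.
\begin{Question}
Which analytic P-ideals can be diagonalized without adding a dominating real?
Is there a single Borel ideal such that an analytic P-ideal requires a dominating real exactly when it is Kat\v{e}tov above that ideal?
\end{Question}
We also do not know whether both steps in Corollary~\ref{cor:twice} are needed.
\begin{Question}
If an extension diagonalizes $\V\cap\LL$, must it diagonalize every analytic ideal coded in $\V$?
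Must it contain a Cohen real over $\V$?
\end{Question}

\end{document}
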